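\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\D}{\mathbf{D}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Symplectic cohomology rings of affine varieties at zero energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ganatra and Pomerleano that the
symplectic cohomology ring of a smooth affine variety is the limit of a
multiplicative spectral sequence which starts from the logarithmic cohomology
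ring of a normal crossings compactification. The proof works in the original
generality and uses only Floer theory on an exact manifold, so no curve meets
the divisor. Its main device is a family of convex Hamiltonians depending
linearly on a multiplicity vector. For these, the leading term of the pair of
pants product is carried by solutions of arbitrarily small energy, and a gauge
transformation reduces it to the cup product.
\end{abstract}

\maketitle

\section{Introduction}

Symplectic cohomology assigns to a smooth complex affine variety $X$ a graded
commutative ring $SH^*(X)$. It is defined by counting solutions of Floer's
equation, and these counts can rarely be carried out directly. Ganatra and
Pomerleano \cite{GP} showed that, to leading order, the ring is nevertheless
determined by the topology of a compactification. This paper gives a short
proof of their theorem.

Write $X=M\setminus\D$, where $M$ is smooth and projective,
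$\D=D_1\cup\dots\cup D_k$ has simple normal crossings, and $\sum\kappa_iD_i$ is
ample for some positive integers $\kappa_i$. For $I\subset\{1,\dots,k\}$, let
$\mathring S_I$ be the normal torus bundle over the open stratum of
$D_I=\bigcap_{i\in I}D_i$, with $\mathring S_\emptyset=X$. A multiplicity vector
$\bv\in\Z_{\ge0}^k$ has a \emph{support} $I(\bv)=\{i:v_i>0\}$ and a
\emph{weight} $w(\bv)=\sum\kappa_iv_i$. The \emph{logarithmic cohomology} of the
pair is
\[
 H^*_{log}(M,\D)=\bigoplus_{\bv}H^*(\mathring S_{I(\bv)})\,t^{\bv}.
\]
To multiply $\alpha t^{\bv}$ by $\alpha't^{\bv'}$, one restricts $\alpha$ and
$\alpha'$ to $\mathring S_{I(\bv+\bv')}$, takes their cup product, and places it
in the summand $t^{\bv+\bv'}$; see \S\ref{sec:log}.

\begin{thm}[{\cite[Theorem 1.1]{GP}}; Theorem \ref{thm:final} below]
\label{thm:main}
The ring $SH^*(X)$ is the limit of a convergent multiplicative spectral sequence
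$\{E_r^{p,q},d_r\}$ for which there is a ring isomorphism
\[
 \Phi:H^*_{log}(M,\D)\xrightarrow{\ \cong\ }\bigoplus_{p,q}E_1^{p,q}.
\]
\end{thm}

The summand $t^{\bv}$ goes to the column $p=-w(\bv)$. The remaining gradings are
compared in \S\ref{sec:final}.

Let us describe the proof. Near $D_i$ there is a Hamiltonian circle action with
moment map $p_i$. We use Hamiltonians of the form $\sum h_i(p_i-\kappa_i)$ with
$h_i$ convex. Their orbits come in families indexed by $\bv$, of action close to
$w(\bv)$, and rounding the action gives the filtration. The spectral sequence
does not notice $C^0$-small changes of the $h_i$. We may therefore choose them
differently for different purposes, and the proof consists of two such choices.

First, given $\bv$, take $h_i(y)=v_iy$ near $y=0$. The family $\bv$ then has
action exactly $w(\bv)$, strictly below the other families of that weight, so it
spans a subcomplex of the associated graded complex. These Hamiltonians Poisson
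commute and can be chosen additively in $\bv$. The pair of pants then carries a
flat connection. For this connection the leading term of the product of the
families $\bv$ and $\bv'$ lies in the family $\bv+\bv'$, and it counts only
solutions of nearly zero energy. Such solutions stay where all the relevant
circle actions are defined. Rotating them back by these actions removes their
winding and leaves the ordinary Piunikhin--Salamon--Schwarz (PSS) description of
the cup product. This produces the ring map $\Phi$, which we call the
\emph{twisted PSS map}.

Second, take each $h_i'$ to be a staircase with generic steps. All the families
now have different actions, and $\Phi$ becomes triangular. Its diagonal blocks
count gradient lines and are invertible.

\subsection{Comparison with earlier work}

The theorem, the ring $H^*_{log}$ and the weight filtration are due to Ganatra
and Pomerleano. Their isomorphism is the low energy version of the log PSS map
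of \cite{GP1}, which counts curves in $M$ with tangency and jet conditions along
$\D$. The later works \cite{Bl,BH} also build on that construction. In
\cite{GP}, multiplicativity rests on an analysis of colliding tangency points in
the real blowup. Bijectivity rests on a deformation of the symplectic form, a
monotonicity argument over all strata, a Morse--Bott computation, and a one-sided
inverse constructed in projective bundles over the strata.

Here there are no relative moduli spaces, sphere bubbles, orbits in $\D$ or
inverse maps, and one Liouville domain is fixed throughout. We take as known
McLean's normal form near $\D$ (Theorem \ref{thm:mclean}), which is also the
starting point of \cite{GP}, and the foundations of Floer theory on Liouville
manifolds (\S\ref{sec:floer}). No result proved in \cite{GP,GP1} is used. We do
not compare $\Phi$ with the low energy log PSS map, and we do not reprove the
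applications in \cite[\S5]{GP}, several of which need log PSS itself.

Several ingredients are borrowed. Rotating Floer solutions by a circle action
goes back to \cite{CFHW,Se1}, and is used additively in \cite[\S4]{GP}. It is
applied to products by Uebele \cite{Ue} and by Gathercole and Simeonov \cite{GS}
when the Reeb flow is periodic; see also \cite{SYZ} for a product computation on
the cotangent bundle of a torus. Sharp action estimates for the pair of pants are
due to Schwarz \cite{Sc}, and the capping argument is that of \cite{PSS}.
Confinement at low energy is the basic principle of local Floer cohomology (see
\cite{CFHW,Gr}), and local PSS maps appear for example in
\cite[Appendix C]{BSWX}. The reduction to gradient lines is a variant of the one
in \cite{SZ}. The idea of separating the actions of the families comes from
\cite[\S3.5]{GP}, where it is done by changing the symplectic form. What we add
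is the choice of a Hamiltonian adapted additively to each $\bv$, which handles
products between different strata at zero energy, and its comparison with a
staircase.

\subsection{Overview}

In \S\ref{sec:model} we construct the multiplicative spectral sequence. In
\S\ref{sec:pss} we define $\Phi$ and show that it is a ring map. In
\S\ref{sec:iso} we show that it is bijective and deduce Theorem \ref{thm:main}.

\subsection*{Conventions}

Coefficients lie in an arbitrary commutative ring $\K$. Gradings are modulo two
unless a volume form has been chosen. We put $S^1=\R/\Z$, $T^I=(S^1)^I$ and
$y_+=\max(y,0)$. For $\omega=d\theta$, the Liouville and Hamiltonian vector
fields are defined by $\iota_Z\omega=\theta$ and $\omega(\cdot,X_H)=dH$, so that
$\theta(X_H)=ZH$. The action of a loop is
\[
 \cA_H(x)=\int x^*\theta-\int H(x(t))\,dt.
\]
This is the negative of the action in \cite{GP}, and the differential lowers it.

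\section{A filtered model built from convex Hamiltonians}\label{sec:model}

In this section we describe a class of Hamiltonians whose actions lie close to
integers. Rounding the action filters their Floer complexes, and a crude $C^0$
estimate shows that continuation maps and products respect the filtration.

\subsection{Geometry near the divisor}\label{sec:geometry}

\begin{thm}[{\cite[\S5, Theorem 5.20]{McL}, \cite{TMZ}}]\label{thm:mclean}
The convex symplectic structure of $X$ can be deformed, without changing the
ring $SH^*(X)$, to a one-form $\theta$ with the following properties. The form
$\omega=d\theta$ extends symplectically over $M$. Each $D_i$ has a neighborhood
$\cU_i$ identified with a disc bundle in its normal bundle $ND_i$, for some
Hermitian metric. Writing $\mu_i=\pi|\cdot|^2$ on $\cU_i$, we have:
\begin{enumerate}
\item $\bigcap_{i\in I}\cU_i$ is identified with a polydisc bundle in
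$\bigoplus_{i\in I}ND_i|_{D_I}$, in such a way that the function $\mu_i$, the
rotation and the radial scaling of $\cU_i$ become those of the $i$th summand;
\item $X_{\mu_i}$ generates the rotation with period one, and
$\theta(X_{\mu_i})=\mu_i-\kappa_i$.
\end{enumerate}
\end{thm}

Fix a small $\eta>0$, replace $\theta$ by $(1+2\eta)\theta$, and put
\[
 p_i=(1+2\eta)(\kappa_i-\mu_i),\qquad y_i=p_i-\kappa_i,\qquad
 U_i=X\cap\{y_i>-2\eta\}.
\]
Then $y_i\to2\eta\kappa_i$ at $D_i$. The purpose of the rescaling is to move the
level $p_i=\kappa_i$ from $D_i$ into $X$. We redefine $y_i$ to be $-2\eta$
outside $U_i$, which makes it a continuous function on $X$. On $U_i$ we have
\begin{equation}\label{eq:Zp}
 Zp_i=\theta(X_{p_i})=p_i>0 .
\end{equation}
The functions $p_i$, $i\in I$, generate a free $T^I$-action on
$\bigcap_{i\in I}U_i$. It preserves all the $y_j$, and it preserves $\theta$ by
\eqref{eq:Zp} and Cartan's formula. Set
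\[
 V=\{y_i<\eta\text{ for all }i\},\qquad
 V_I=V\cap\{y_i>-\eta\text{ for }i\in I\}.
\]
Thus $V_\emptyset=V$, $V_I\cap V_{I'}=V_{I\cup I'}$, and $T^I$ acts near the
compact set $\overline V_I$. The radial scalings allow us to move one coordinate
$y_i$ while fixing the others. All the homotopy equivalences below are obtained
in this way.

Choose smooth functions $q_i$ on $(-\infty,2\eta\kappa_i)$ which vanish up to
$\eta$, have positive derivative afterwards, and tend to infinity. The function
$Q=\sum q_i(y_i)$ is exhausting on $X$, and $ZQ>0$ wherever $Q>0$. Hence
$W=\{Q\le1\}$ is a Liouville domain containing $\overline V$ in its interior,
and its completion $\widehat W$ computes $SH^*(X)$. Let $R$ be the radial
coordinate, so that $ZR=R$ and $R=1$ on $\partial W$.

Call a function on an open subset of $W$ \emph{toric} if, near each point $z$,
it is a smooth function of those $y_i$ for which $z\in U_i$. Toric functions
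Poisson commute, and their flows preserve every $y_i$. The function $R$ is toric
on a thin collar $\{R_0\le R\le1\}$, because by \eqref{eq:Zp} it is the solution
of $\sum q_i(p_i/R-\kappa_i)=1$. We take this collar disjoint from
$\overline V$.

\subsection{Model Hamiltonians and their orbits}

Fix $R_0<R_1<R_2<1$. Let $\gamma(R)$ be convex, zero near $R\le R_0$, and of
slope one for $R\ge R_1$. Let $\psi(R)\in[0,1]$ equal $1$ for $R\le R_1$ and $0$
for $R\ge R_2$. Both extend by constants over the rest of $W$. Fix also a large
number $\Lambda$, no positive integer multiple of which is the period of a Reeb
orbit on $\partial W$. This is possible since the periods form a null set.

\begin{defn}\label{def:model}
A \emph{model Hamiltonian of level} $N\in\Z_{>0}$ is a function
\[
 H=\psi(R)\sum_{i=1}^kh_i(y_i)+N\Lambda\,\gamma(R)
\]
on $\widehat W$, where each $h_i:\R\to\R$ is smooth and convex, $h_i''$ has
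compact support in $(-\eta,\eta)$, and
\begin{equation}\label{eq:close}
 \sum_i\sup_y|h_i(y)-2Ny_+|<\tfrac1{100}.
\end{equation}
\end{defn}

The slope of $h_i$ thus increases from $0$ to $2N$. For $0\le m\le 2N$ let
$h_i^*(m)=\max_y(my-h_i(y))$ be the Legendre transform. Its absolute value is at
most the $i$th term of \eqref{eq:close}. For $w(\bv)\le N$ define
\[
 B_{\bv}(H)=\{z\in W: h_i'(y_i(z))=v_i\text{ for all }i\},\qquad
 A_{\bv}(H)=w(\bv)+\sum_ih_i^*(v_i).
\]
Since $v_i<2N$, the set $B_{\bv}(H)$ is a compact subset of $V_{I(\bv)}$, cut
out by confining each $y_i$ to an interval. Also
$|A_{\bv}(H)-w(\bv)|<\frac1{100}$.

\begin{lem}\label{lem:orbits}
If $\Lambda$ is large enough, the following holds for every $N$ and every model
Hamiltonian $H$ of level $N$. The loops $t\mapsto(t\bv)\cdot z$, with
$w(\bv)\le N$ and $z\in B_{\bv}(H)$, are one-periodic orbits of action
$A_{\bv}(H)$. All other one-periodic orbits have action greater than
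$N+\frac{99}{100}$.
\end{lem}

\begin{proof}
There are no one-periodic orbits in $\{R\ge R_2\}$. The action of an orbit is
the integral along it of $ZH-H$. Using $Zy_i=y_i+\kappa_i$ and
$yh_i'-h_i=h_i^*(h_i')$, we find
\[
 ZH-H=\psi\sum_i\big(\kappa_ih_i'+h_i^*(h_i')\big)
      +R\psi'\sum_ih_i+N\Lambda(R\gamma'-\gamma).
\]
The flow preserves $V$, where it is the torus action with velocity
$(h_i'(y_i))_i$. As the action is free, a trajectory in $V$ is one-periodic
exactly when this velocity is an integer vector $\bv$. Its action is then
$w(\bv)+\sum h_i^*(v_i)$. This proves the claim for orbits in $V$.

It remains to see that $ZH-H>2N-\frac1{100}$ on $W\setminus V$. The function
$R\gamma'-\gamma$ is nonnegative, and is a positive constant for $R\ge R_1$. Off
$\{R\ge R_1\}$ we have $\psi=1$, and some $h_i'$ equals $2N$, so the inequality
holds. On $\{R_1\le R\le1\}$ the first term exceeds $-\frac1{100}$ and the second
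is at least $-CN$, with $C$ independent of $N$, $\Lambda$ and the $h_i$. The
third term is at least $(C+2)N$ once $\Lambda$ is large.
\end{proof}

\subsection{Floer operations}\label{sec:floer}

We recall the standard facts that will be used; see \cite{Se2,Ri,Ab,PSS}. Let
$\Sigma$ be a genus zero Riemann surface with one negative end (the output,
labelled $0$) and $m\ge0$ positive ends (the inputs). A \emph{datum} is a
one-form $K$ on $\Sigma$ with values in Hamiltonians, equal to $H_j\,dt$ far out
on the $j$th end. It comes with a family $J$ of compatible almost complex
structures, which we usually leave implicit. For $R\ge R_2$ we require that
$K=\gamma(R)\beta$ with $d\beta\le0$ and that $J$ be of contact type. Solutions
of $(du-X_K)^{0,1}=0$ then stay in $W$ by the maximum principle. A solution with
asymptotic orbits $x_j$ satisfies
\begin{equation}\label{eq:energy}
 0\le E(u)=\frac12\int|du-X_K|^2
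 =\sum_{j\ge1}\cA_{H_j}(x_j)-\cA_{H_0}(x_0)+\int_\Sigma F_K(u).
\end{equation}
Here the curvature of $K=K_s\,ds+K_t\,dt$ is
$F_K=(\partial_sK_t-\partial_tK_s+\omega(X_{K_s},X_{K_t}))\,ds\wedge dt$. We call
$K$ \emph{monotone} if $F_K\le0$, and \emph{toric} if its values are toric on
$W$. For toric data $F_K=d_\Sigma K$ is linear in $K$.

\begin{enumerate}
\item[(F1)] For generic data with nondegenerate ends, counting rigid solutions
gives chain maps. Homotopies of data, including the complex structure of
$\Sigma$, give chain homotopies. Gluing surfaces corresponds to composing maps.
The same holds for solutions subject to an open condition on their image,
provided that they satisfy it uniformly, so that it persists in limits.
\item[(F2)] The orientation line of an orbit $x$ depends only on the symplectic
bundle $x^*TW$ with its linearized flow, and not on a trivialization
\cite[Proposition 1.4.10]{Ab}. The sign of a rigid solution is determined by its
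linearized operator.
\item[(F3)] Suppose that $m=0$ and that evaluation at marked points gives a map
$\ev$ from the solutions to a compact subset of a manifold $Y$. Requiring $\ev$
to lie on the stable manifolds of an exhausting Morse function defines a map
$\Psi_{\ev}$ from $H^*(Y)$ to Floer cohomology. It is unchanged by homotopies of
the data and of the marked points. For smooth $g:Y\to Y'$ we have
$\Psi_{g\circ\ev}=\Psi_{\ev}\circ g^*$, as one sees by inserting a gradient
segment of variable length between $\ev$ and $g$.
\end{enumerate}

Model Hamiltonians are degenerate, so all counts are made after a generic
$C^\infty$-small perturbation of the data inside $W$. On ends and gluing necks
the perturbation is independent of $s$ and replaces $H\,dt$ by $(H+f_t)\,dt$. It
therefore changes the curvature only on the remaining compact part of the
surface. We omit it from the notation, and always take it as small as the
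unperturbed data under discussion require. By \eqref{eq:energy}, continuation
maps identify the cohomologies obtained from different small perturbations and
different $J$, in any action window whose endpoints are not actions of $H$.

We now fix the data for continuation maps ($m=1$) and products ($m=2$). For
$1\le j\le m$ choose a map $t_j:\Sigma\to S^1$ which equals the angular
coordinate $t$ on the output and on the $j$th input, and equals $0$ on the other
input. Fix a nonincreasing function $\sigma(s)$ which is $1$ for $s\le-2$ and $0$
for $s\ge-1$. Regard it as a function on the output end $(-\infty,0]\times S^1$,
extended by zero. For model Hamiltonians $H_j$ with levels
$N_0\ge\sum_{j\ge1}N_j$, put
\begin{equation}\label{eq:datum}
 K=\sum_{j\ge1}H_j\,dt_j+\sigma(s)\Big(H_0-\sum_{j\ge1}H_j\Big)dt.
\end{equation}
This datum is toric and has the required form for $R\ge R_2$. Its curvature is
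\begin{equation}\label{eq:curv}
 F_K=\sigma'(s)\Big(H_0-\sum_{j\ge1}H_j\Big)ds\wedge dt .
\end{equation}

\subsection{The weight spectral sequence}\label{sec:ss}

For $H$ of level $N$, let $C(H)\subset CF^*(H)$ be the subcomplex generated by
the orbits of action less than $N+\frac12$. By Lemma \ref{lem:orbits}, the action
of each generator is within $\frac1{100}$ of an integer in $[0,N]$, which we call
its weight. Let $F_wC(H)$ be the subcomplex spanned by the generators of weight
at most $w$.

\begin{prop}\label{prop:ss}
For $r\ge1$, the pages $E_r(N)$ of the spectral sequence of $C(H)$ depend only on
$N$, the identifications being given by continuation maps. The limits
$E_r=\varinjlim_NE_r(N)$ form a multiplicative spectral sequence converging to
the ring $SH^*(X)$.
\end{prop}

\begin{proof}
Put $\|K\|=\int_\Sigma\max(0,\max_WF_K)$. This quantity is additive under gluing
and convex on toric data. A model Hamiltonian of level $N$ is within
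$\frac1{100}$ of $N$ times the nonnegative function
$2\psi\sum(y_i)_++\Lambda\gamma$. So the datum \eqref{eq:datum} has
$\|K\|\le\frac3{100}$ by \eqref{eq:curv}. Data glued from at most three of these,
and linear homotopies between such glued data, have $\|K\|<\frac1{10}$. In all
these cases, \eqref{eq:energy} shows that inputs of weights $w_j$ give outputs of
action less than $\sum w_j+\frac12$.

Consequently continuation maps and products restrict to filtered maps between
the complexes $C(H)$. Up to filtered homotopy, continuation maps compose to
continuation maps and commute with products. In particular, the continuation maps
between two Hamiltonians of the same level are inverse filtered homotopy
equivalences. We obtain a direct system of spectral sequences $E_r(N)$, with
$d_r:E_r^w(N)\to E_r^{w-r}(N)$, and compatible pairings
\[
 E_r^w(N)\otimes E_r^{w'}(N')\to E_r^{w+w'}(N+N')
\]
satisfying the Leibniz rule. Direct limits are exact, so $E_r$ is a
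multiplicative spectral sequence.

Choose a model Hamiltonian $H_N$ of each level. The slopes $N\Lambda$ tend to
infinity, so $SH^*(X)=\varinjlim HF^*(H_N)$, and \eqref{eq:datum} defines its
usual product. The complex $CF^*(H_N)$ is finitely generated, and continuation
raises the action by less than $1$. Hence it maps into $C(H_{N'})$ for
$N'\gg N$, and it follows that $SH^*(X)=\varinjlim H^*(C(H_N))$. The images of
the groups $H^*(F_wC(H_N))$ define an exhaustive multiplicative filtration of
$SH^*(X)$ with $F_{-1}=0$. Finally, $d_r$ vanishes on $E_r^w$ for $r>w$, and
exchanging two direct limits gives
\[
 E_\infty^w=\varinjlim_r\varinjlim_NE_r^w(N)
 =\varinjlim_N\gr_wH^*(C(H_N))=\gr_wSH^*(X),
\]
compatibly with products.
\end{proof}

\section{The twisted PSS map}\label{sec:pss}

We first express logarithmic cohomology in terms of the sets $V_I$. We then map
$H^*(V_{I(\bv)})$ to the local Floer cohomology of the family $B_{\bv}$, and show
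that these maps commute with operations of zero energy. A suitable choice of
Hamiltonians assembles them into a ring map.

\subsection{Logarithmic cohomology}\label{sec:log}

Let $M^{log}$ be the real oriented blowup of $M$ along $\D$, and let
$S_I^{log}$ be the preimage of $D_I$. This is a manifold with corners whose
interior is $\mathring S_I$. The restriction maps in the definition of
$H^*_{log}(M,\D)$ are those induced by the inclusions
$S_{I'}^{log}\subset S_I^{log}$ for $I\subset I'$.

The preimage of $\bigcap_{i\in I}\cU_i$ in $M^{log}$ contains both $S_I^{log}$
and $V_I$. Radial scaling shows that both inclusions are homotopy equivalences,
and they commute with the inclusions for $I\subset I'$. We may therefore write
\begin{equation}\label{eq:log}
 H^*_{log}(M,\D)=\bigoplus_{\bv}H^*(V_{I(\bv)})\,t^{\bv},\qquad
 \alpha t^{\bv}\cdot\alpha't^{\bv'}=(\alpha\cup\alpha')\,t^{\bv+\bv'},
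\end{equation}
where the cup product is taken on
$V_{I(\bv)}\cap V_{I(\bv')}=V_{I(\bv+\bv')}$.

\subsection{Local Floer cohomology and caps}\label{sec:caps}

Let $H$ have level $N\ge w(\bv)$. Call the pair $(H,\bv)$ \emph{isolated} if
$A_{\bv'}(H)\ne A_{\bv}(H)$ for all other $\bv'$ with $w(\bv')\le N$. For such a
pair put $I=I(\bv)$ and
\[
 \bar H=H+A_{\bv}(H).
\]
By Lemma \ref{lem:orbits}, the orbits of $\bar H$ of action zero are exactly
those in $B_{\bv}(H)$. The \emph{local complex} $C(H)_{\bv}$ is the subquotient
of $C(H)$ generated by the orbits whose $\bar H$-action is near zero. We write
$HF(H)_{\bv}$ for its cohomology. On $V_I$ consider the toric function
\begin{equation}\label{eq:G}
 G=\bar H-\sum_iv_ip_i=\sum_i\big(h_i(y_i)-v_iy_i+h_i^*(v_i)\big).
\end{equation}
Each summand on the right is convex with minimum zero. So $G\ge0$, and
$B_{\bv}(H)$ is both its zero set and its critical set.

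The torus action relates the Floer equations of $\bar H$ and $G$. Given maps
$\tau:\Sigma\to T^I$ and $\tilde u:\Sigma\to V_I$, put $u=\tau\cdot\tilde u$. The
chain rule gives
\begin{equation}\label{eq:twist}
 du-X_K=\tau_*(d\tilde u-X_{\tilde K}),\qquad
 \tilde K=\tau^*K-\sum_{i\in I}p_i\,d\tau_i,
\end{equation}
where over $z\in\Sigma$ the symbols $\tau_*$ and $\tau^*$ refer to the action of
$\tau(z)$. Thus solutions for $(K,J)$ with image in $V_I$ correspond to solutions
for $(\tilde K,\tau^*J)$. The correspondence preserves energies and linearized
operators, and hence signs by (F2). If $K$ is toric, then $\tau^*K=K$ and
$F_{\tilde K}=F_K$. On a cylinder, the choice $\tau=t\bv$ turns $\bar H\,dt$ into
$G\,dt$. By \eqref{eq:Zp} and the invariance of $\theta$, it also preserves the
action of every loop:
\begin{equation}\label{eq:sameaction}
 \cA_{\bar H}(x)=\cA_G(\tilde x)\qquad\text{if }x(t)=(t\bv)\cdot\tilde x(t).
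\end{equation}

\begin{defn}
A \emph{cap} for $(H,\bv)$ is a plane $S$ with a negative end and a marked point,
together with a monotone toric datum $\tilde K$. The values of $\tilde K$ need
only be defined near $\overline V_I$, and $\tilde K=G\,dt$ far out on the end. We
consider solutions $\tilde u:S\to V_I$. On the end, the perturbation and the
almost complex structure are chosen so that $u=(t\bv)\cdot\tilde u$ solves the
Floer equation defining $C(H)$, and $u$ is required to converge to a generator of
$C(H)_{\bv}$.
\end{defn}

The \emph{standard cap} is $S=(\R\times S^1)\cup\{+\infty\}$, marked at
$+\infty$, with $\tilde K=\sigma(s)G\,dt$. It is monotone because $G\ge0$. A cap
can be glued to an input labelled by $\bar H$, by identifying $\tilde u$ with $u$
along the neck as above.

The next lemma supplies all the confinement that we need. It concerns genus zero
surfaces with one output which are assembled from finitely many parts of the
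following two kinds:
\begin{itemize}
\item cylinders, which may be ends or necks of any length, each labelled by an
isolated pair $(H,\bv)$ and carrying the datum $\bar H\,dt$;
\item compact pieces, which may vary in a compact family, each carrying a
monotone toric datum. The datum is either defined on $\widehat W$ or belongs to
the compact part of a cap. In the second case $u$ and $K$ are to be read as
$\tilde u$ and $\tilde K$.
\end{itemize}
A single infinite cylinder is allowed.

\begin{lem}\label{lem:confine}
Fix $\delta,d>0$. For all sufficiently small perturbations, every solution
asymptotic to generators of the local complexes satisfies $|du-X_K|<\delta$
everywhere. Moreover, it sends all points within distance $d$ of a cylinder
labelled $(H,\bv)$ into the $\delta$-neighborhood of $B_{\bv}(H)$.
\end{lem}

\begin{proof}
Let $u_n$ be solutions for a sequence of perturbations tending to zero. Their
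asymptotic orbits have actions $o(1)$, and the curvature integral over any part
of the surface is at most $o(1)$. By \eqref{eq:energy} and
\eqref{eq:sameaction}, $E(u_n)\to0$. Now cut the surface along a circle
$\{s\}\times S^1$ in one of the cylinders. This circle is the output of one side
and an input of the other. Applying \eqref{eq:energy} to both sides shows that
\begin{equation}\label{eq:loopaction}
 \cA_{\bar H}(u_n(s,\cdot))\to0\quad\text{uniformly in }s.
\end{equation}

The derivatives $du_n$ are uniformly bounded, since otherwise rescaling would
give a nonconstant holomorphic plane of zero energy. By elliptic regularity,
around any sequence of points a subsequence converges smoothly to a solution of
zero energy. Hence $|du_n-X_K|\to0$ uniformly.

It follows that any sequence of loops $u_n(s_n,\cdot)$ in the cylinder has a
subsequence converging in $C^1$ to a one-periodic orbit of $\bar H$. By
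\eqref{eq:loopaction} this orbit has action zero, so it lies in $B_{\bv}(H)$.
Thus the whole cylinder is mapped near $B_{\bv}(H)$. Finally, $dy_i(X_K)=0$
because $K$ is toric, so the oscillation of $y_i\circ u_n$ along paths of length
at most $d$ tends to zero. Since $B_{\bv}(H)$ is defined by conditions on the
$y_i$, this proves the last assertion.
\end{proof}

In particular, cap solutions and Floer cylinders of $C(H)_{\bv}$ stay in a
compact subset of $V_I$. By \eqref{eq:loopaction} they can break only at
generators of $C(H)_{\bv}$. So (F1) and (F3) apply, and evaluation of $\tilde u$
at the marked point defines
\begin{equation}\label{eq:phi}
 \phi_{H,\bv}:H^*(V_{I(\bv)})\longrightarrow HF(H)_{\bv}.
\end{equation}
This map does not depend on the cap. Indeed, two caps can be identified by a
diffeomorphism respecting their ends. Monotone toric data form a convex set, the
other choices form a connected space, and Lemma \ref{lem:confine} applies along a
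path of choices. Gluing on a continuation cylinder shows in the same way that
$\phi_{H,\bv}$ is compatible with changes of $J$ and of the perturbation of $H$.

\subsection{Operations of zero energy}

\begin{prop}\label{prop:zero}
Let $m\in\{1,2\}$, and let $(H_j,\bv_j)$, $0\le j\le m$, be isolated pairs of
levels $N_j$. Suppose that
\begin{equation}\label{eq:zero}
 \bv_0=\sum_{j\ge1}\bv_j,\qquad N_0\ge\sum_{j\ge1}N_j,\qquad
 \bar H_0\ge\sum_{j\ge1}\bar H_j .
\end{equation}
Then, up to an arbitrarily small error, the operation defined by
\eqref{eq:datum} does not raise the actions measured with the $\bar H_j$. It
therefore induces a map $\mu$ on local Floer cohomology. Writing
$\phi_j=\phi_{H_j,\bv_j}$, we have
\[
 \mu(\phi_1\alpha)=\phi_0\alpha\quad(m=1),\qquad
 \mu(\phi_1\alpha_1,\phi_2\alpha_2)=\phi_0(\alpha_1\cup\alpha_2)\quad(m=2),
\]
where the cup product is taken on $V_{I(\bv_0)}$.
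\end{prop}

\begin{proof}
Replacing each $H_j$ by $\bar H_j$ in \eqref{eq:datum} does not change Floer's
equation. It makes the datum monotone, by \eqref{eq:curv} and \eqref{eq:zero}.
The first assertion follows from \eqref{eq:energy}.

We treat $m=2$. Write $V_j=V_{I(\bv_j)}$, so that $V_0=V_1\cap V_2$, and let
$G_j$ be the functions \eqref{eq:G}. If $V_0$ is empty then
$HF(H_0)_{\bv_0}=0$, and there is nothing to prove. Otherwise glue a cap for
$(H_j,\bv_j)$, with marked point $z_j$, to the $j$th input, and require this cap
and its neck to map into $V_j$. By Lemma \ref{lem:confine} this condition holds
uniformly for all neck lengths in $[1,\infty)$. Letting the lengths tend to
infinity, (F1) gives
\[
 \mu(\phi_1\alpha_1,\phi_2\alpha_2)=\Psi_{\ev}(\alpha_1\times\alpha_2),
\]
where the right side counts solutions on the surface with necks of length one,
and $\ev$ is the evaluation at $(z_1,z_2)$ into $V_1\times V_2$.

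Every point of that surface is at bounded distance from the output end. By Lemma
\ref{lem:confine}, the whole solution therefore lies near $B_{\bv_0}(H_0)$, and
so inside $V_0$. We may thus apply \eqref{eq:twist} on the pair of pants with
\[
 \tau=t_1\bv_1+t_2\bv_2,
\]
which takes values in $T^{I(\bv_0)}$. On the $j$th neck $\tau=t\bv_j$, so
$\tilde u=\tau^{-1}\cdot u$ joins smoothly with the maps $\tilde u$ already given
on the two caps. On the output end $\tau=t\bv_0$. Our solutions are therefore
exactly the solutions in $V_0$ for a single datum on a plane. It equals the given
data on the two caps, and on the pair of pants it equals
\[
 G_1\,dt_1+G_2\,dt_2+\sigma(s)(G_0-G_1-G_2)\,dt .
\]
This datum is toric and monotone, and is $G_0\,dt$ far out on the end. In other
words, it is a cap for $(H_0,\bv_0)$, with two marked points.

Now move $z_1$ to $z_2$, which does not affect the equation. The map $\ev$
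becomes evaluation at one point followed by the diagonal map
$V_0\to V_1\times V_2$. This map pulls $\alpha_1\times\alpha_2$ back to
$\alpha_1\cup\alpha_2$, so (F3) gives
$\Psi_{\ev}(\alpha_1\times\alpha_2)=\phi_0(\alpha_1\cup\alpha_2)$.

For $m=1$ the same argument, with one cap and $\tau=t\bv_1$, identifies the glued
surface with a cap for $(H_0,\bv_0)$.
\end{proof}

\subsection{Twisted PSS is a ring map}\label{sec:ring}

Fix a smooth convex function $b$ with $b(y)=y_+$ for $|y|\ge1$. Put
$b_\epsilon(y)=\epsilon\,b(y/\epsilon)$ and
\[
 \ell^-_\epsilon(y)=b_\epsilon(y+2\epsilon)-2\epsilon,\qquad
 \ell^+_\epsilon(y)=b_\epsilon(y-2\epsilon).
\]
On $[-\epsilon,\epsilon]$ we have $\ell^-_\epsilon(y)=y$ and
$\ell^+_\epsilon(y)=0$. Each function has the form $\epsilon\ell(y/\epsilon)$
with $\ell$ convex and $\ell(0)=0$, so it increases as $\epsilon$ decreases. Both
converge uniformly to $y_+$. For $w(\bv)\le N$, and $\epsilon$ small in terms of
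$N$, let $H_{\bv,N,\epsilon}$ be the model Hamiltonian of level $N$ with
\[
 h_i=v_i\,\ell^-_\epsilon+(2N-v_i)\,\ell^+_\epsilon .
\]
This formula is linear in $(\bv,N)$, and $\ell^+_\epsilon\ge0$. Hence
\begin{align}
 H_{\bv,N,\epsilon}+H_{\bv',N',\epsilon}&=H_{\bv+\bv',N+N',\epsilon},
 \label{eq:additive}\\
 H_{\bv,N,\epsilon}&\le H_{\bv,N',\epsilon'}
 \qquad\text{if }N\le N'\text{ and }\epsilon'\le\epsilon.\label{eq:increasing}
\end{align}
Since $h_i(y)=v_iy$ on $[-\epsilon,\epsilon]$, we have $h_i^*(v_i)=0$ and
$h_i^*(m)\ge\epsilon|m-v_i|$. Therefore
\begin{equation}\label{eq:lowest}
 A_{\bv}(H_{\bv,N,\epsilon})=w(\bv),\qquad
 A_{\bv'}(H_{\bv,N,\epsilon})>w(\bv')\quad\text{for }\bv'\ne\bv .
\end{equation}
So for $H=H_{\bv,N,\epsilon}$ the pair $(H,\bv)$ is isolated, and $B_{\bv}(H)$
has the least action among the families of weight $w(\bv)$. The local complex
$C(H)_{\bv}$ is thus a \emph{subcomplex} of $\gr_{w(\bv)}C(H)$. Define
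\[
 \Phi^N_{\bv}:H^*(V_{I(\bv)})\xrightarrow{\ \phi_{H,\bv}\ }HF(H)_{\bv}
 \longrightarrow E_1^{w(\bv)}(N).
\]

\begin{thm}\label{thm:ring}
The maps $\Phi_{\bv}^N$ are independent of $\epsilon$ and compatible with
increasing $N$. The resulting map $\Phi:H^*_{log}(M,\D)\to E_1$ is
multiplicative.
\end{thm}

\begin{proof}
By \eqref{eq:lowest}, the constant which normalizes $H_{\bv,N,\epsilon}$ is
$w(\bv)$, and this is additive in $\bv$. Hence \eqref{eq:increasing} gives
\eqref{eq:zero} with $m=1$, and \eqref{eq:additive} gives \eqref{eq:zero} with
$m=2$. In both cases the operation does not raise the normalized action. On
associated graded complexes it therefore carries the subcomplexes
$C(H_j)_{\bv_j}$ into $C(H_0)_{\bv_0}$, where it induces the map $\mu$ of
Proposition \ref{prop:zero}. The case $m=1$ of that proposition is now the first
assertion. The case $m=2$ says that
\[
 \Phi^N_{\bv}(\alpha)\cdot\Phi^{N'}_{\bv'}(\alpha')
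 =\Phi^{N+N'}_{\bv+\bv'}(\alpha\cup\alpha'),
\]
which by \eqref{eq:log} is the second.
\end{proof}

\section{Twisted PSS is an isomorphism}\label{sec:iso}

We first show that the local map \eqref{eq:phi} is invertible when $G$ is
sufficiently flat along its minimum. We then exhibit one Hamiltonian for which
this holds for all $\bv$ at once, and for which $\Phi$ is triangular.

\subsection{A single family of orbits}

\begin{prop}\label{prop:local}
Let $(H,\bv)$ be an isolated pair, and suppose that the Hessian of $G$ vanishes
along $B=B_{\bv}(H)$. Then $\phi_{H,\bv}$ is an isomorphism.
\end{prop}

\begin{proof}
For small $\nu>0$, the set $P=\{G\le\nu\}\subset V_I$ is a compact
$T^I$-invariant manifold with boundary which meets no other family of orbits. By
\eqref{eq:G}, moving each $y_i$ towards the interval $\{h_i'=v_i\}$ deformation
retracts both $V_I$ and $P$ onto $B$. Choose a small function $f$, supported in
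the interior of $P$, such that $G'=G+f$ is Morse on $P$. Its Morse complex
computes $H^*(P)=H^*(V_I)$. We perturb $H$ on $P$ by
$f_t(z)=f((-t\bv)\cdot z)$, so that \eqref{eq:twist} turns its Floer equation
into that of $G'$. We use the standard cap, perturbed to $\sigma(s)G'\,dt$, and
an almost complex structure $J$ which is domain independent in the equation for
$\tilde u$. Let $\langle\cdot,\cdot\rangle=\omega(\cdot,J\cdot)$.

\emph{Step 1: all solutions are independent of $t$.} The vector field $X_G$
vanishes along $B$ together with its first derivatives. So the exterior
derivative of the one-form $\langle X_{G'},\cdot\rangle$ is as small as we wish
near $B$, once $f$ is small. A short loop $\xi$ bounds a nearby disc of area at
most a constant times $\operatorname{length}(\xi)^2$. By Stokes' theorem and the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:iso}
 \Big|\int\langle X_{G'},\dot\xi\rangle\,dt\Big|\le\frac12\int|\dot\xi|^2\,dt
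\end{equation}
for all short loops near $B$ and all small $f$. By Lemma \ref{lem:confine}, whose
proof does not use genericity, this applies to every loop $\tilde u(s,\cdot)$ of
a cap solution or of a Floer cylinder of $C(H)_{\bv}$, and to the generators
themselves.

For a generator we have $\dot\xi=X_{G'}$, so \eqref{eq:iso} forces $\xi$ to be
constant. Thus the generators are the critical points of $G'$ in $P$. A cap
solution satisfies
$\partial_s\tilde u+J(\partial_t\tilde u-\sigma X_{G'})=0$, and a Floer cylinder
satisfies the same equation with $\sigma=1$. Since $\omega$ is exact and the
limits are constant,
\[
 0=\int\tilde u^*\omega
 =\iint\big(|\partial_t\tilde u|^2
   -\sigma\langle X_{G'},\partial_t\tilde u\rangle\big)\,dt\,ds
 \ge\frac12\iint|\partial_t\tilde u|^2\,dt\,ds .
\]
Hence $\partial_t\tilde u=0$ and $\partial_s\tilde u=-\sigma\nabla G'$.

\emph{Step 2: the chain map is triangular.} Compute $\phi_{H,\bv}$ using the
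Morse function $G'$ on $P$. The coefficient of a generator $x$ in the image of a
critical point $c$ counts cap solutions with output $x$ whose marked point lies
on the stable manifold of $c$ for $-\nabla G'$. By Step 1, any such solution,
broken or not, yields a possibly broken gradient line descending from $x$ to $c$.
So none exists unless $G'(x)>G'(c)$ or $x=c$. If $x=c$, the only one is the
constant solution.

This solution is regular. Its linearized equation is the cap equation on $T_cW$
for the quadratic part of $G'$. That quadratic form is small, since $c$ is near
$B$. The argument of Step 1 shows that elements of the kernel are independent of
$t$. Evaluation therefore identifies the kernel with the negative eigenspace of
the Hessian. Its dimension is the Morse index of $c$. For a small Hessian this is
also the degree of the constant orbit \cite{SZ}, which is the Fredholm index. So
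the operator is surjective, and evaluation is transverse to the stable manifold
of $c$.

By compactness and the implicit function theorem, both conclusions survive a
further small generic perturbation of the remaining data, with $G'$ fixed. The
chain map is then triangular with respect to the values of $G'$, with diagonal
entries $\pm1$. It is therefore an isomorphism of complexes over $\K$.
\end{proof}

\subsection{Staircase Hamiltonians}

\begin{thm}\label{thm:iso}
For $0\le w\le N$, the map
\[
 \sum_{w(\bv)=w}\Phi^N_{\bv}:\bigoplus_{w(\bv)=w}H^*(V_{I(\bv)})
 \longrightarrow E_1^w(N)
\]
is an isomorphism.
\end{thm}

\begin{proof}
Fix a small $\epsilon$. For $1\le i\le k$ choose numbers
$0<e_{i,1}<\dots<e_{i,2N}<\epsilon$, all $2Nk$ of them linearly independent over
$\mathbb Q$. Take $\delta>0$ so small that, for each $i$, the intervals
$[e_{i,j}-\delta,e_{i,j}+\delta]$ are disjoint and lie in $(0,\epsilon)$. Let
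$\widehat H$ be the model Hamiltonian of level $N$ with
\[
 \hat h_i(y)=\sum_{j=1}^{2N}b_\delta(y-e_{i,j}).
\]
For each integer $0\le m\le2N$, the set $\{\hat h_i'=m\}$ is an interval with
nonempty interior, so $\hat h_i''$ vanishes on it. Moreover
\[
 \hat h_i^*(m)=e_{i,1}+\dots+e_{i,m}\ge0 .
\]
The actions $A_{\bv}(\widehat H)$ are therefore pairwise distinct, and
Proposition \ref{prop:local} shows that every $\phi_{\widehat H,\bv}$ is an
isomorphism.

We claim that, for each $\bv$ of weight $w$,
\begin{equation}\label{eq:dominate}
 \widehat H+A_{\bv}(\widehat H)\ \ge\ H_{\bv,N,\epsilon}+w .
\end{equation}
Let $h_i$ be the functions defining $H_{\bv,N,\epsilon}$, and put
$g_i=\hat h_i+\hat h_i^*(v_i)-h_i$. On $[0,\epsilon]$ we have $h_i(y)=v_iy$, so
$g_i\ge0$ there by the definition of the Legendre transform. For $y\ge\epsilon$
we have $g_i'=2N-h_i'\ge0$, and for $y\le0$ we have $g_i'=-h_i'\le0$. Thus
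$g_i\ge0$ everywhere. The difference of the two sides of \eqref{eq:dominate} is
$\psi\sum g_i(y_i)+(1-\psi)\sum\hat h_i^*(v_i)$, which proves the claim.

List the vectors of weight $w$ as $\bv^1,\bv^2,\dots$ in order of increasing
$A_{\bv}(\widehat H)$. The action filters $\gr_wC(\widehat H)$ by subcomplexes
$0=C_0\subset C_1\subset\cdots$, with $C_j/C_{j-1}=C(\widehat H)_{\bv^j}$. By
\eqref{eq:dominate}, Proposition \ref{prop:zero} applies to the continuation map
from $H_{\bv^j,N,\epsilon}$ to $\widehat H$. It shows that, when $E_1^w(N)$ is
computed with $\widehat H$, the map $\Phi^N_{\bv^j}$ factors through $H^*(C_j)$,
and that the composite
\[
 H^*(V_{I(\bv^j)})\longrightarrow H^*(C_j)\longrightarrow H^*(C_j/C_{j-1})
\]
is the isomorphism $\phi_{\widehat H,\bv^j}$. The long exact sequence of
$(C_j,C_{j-1})$ therefore splits, and
$H^*(C_{j-1})\oplus H^*(V_{I(\bv^j)})\to H^*(C_j)$ is an isomorphism. Induction
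on $j$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:final}

Write $E_r^{p,q}$ for the part of $E_r$ of weight $-p$ and total degree $p+q$.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:final}
The spectral sequence $\{E_r^{p,q},d_r\}$ is multiplicative and converges to the
ring $SH^*(X)$. The twisted PSS map $\Phi$ is a ring isomorphism from
$H^*_{log}(M,\D)$ to $\bigoplus_{p,q}E_1^{p,q}$.
\end{thm}

\begin{proof}
The first statement is Proposition \ref{prop:ss}. The map $\Phi$ is
multiplicative by Theorem \ref{thm:ring}, and it is bijective by Theorem
\ref{thm:iso} after passing to the limit over $N$. In particular $E_1$, and hence
every later page, is associative, unital and graded commutative.
\end{proof}

\noindent\textbf{Cohomological gradings.} A rigid cap solution constrained by a
class $\alpha$ has an untwisted output $\tilde x$ of degree $\deg\alpha$.
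Twisting changes the Conley--Zehnder index by twice the Maslov index of the
linearized circle action, so $\Phi$ preserves degrees modulo two.

Suppose that $X$ is given a holomorphic volume form with a pole of order $a_i$
along $D_i$, so that degrees are integers. The flow of $p_i$ multiplies the
normal coordinate $z_i$ by $e^{-2\pi\sqrt{-1}\,t}$, and the volume form behaves
like $z_i^{-a_i}dz_i$ in that direction. The Maslov index in question is thus
$\sum(a_i-1)v_i$. Since the degree is $\dim_{\mathbb C}X$ minus the
Conley--Zehnder index, $\Phi(\alpha t^{\bv})$ lies in $E_1^{p,q}$ with
\[
 p=-w(\bv),\qquad p+q=\deg\alpha+2\sum_i(1-a_i)v_i .
\]
This is the bigrading of \cite{GP}.

\medskip
\noindent\textbf{The grading by $H_1(X)$.} All the Floer operations above respect
the homology classes of orbits, so the spectral sequence is graded by $H_1(X)$.
The class $\Phi(\alpha t^{\bv})$ is represented by orbits close to loops
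$t\mapsto(t\bv)\cdot z$. It therefore has degree $\sum v_i[m_i]$, where $m_i$ is
a meridian of $D_i$ oriented by the flow of $p_i$.

\begin{thebibliography}{CFHW}

\bibitem[Ab]{Ab} M.~Abouzaid, \emph{Symplectic cohomology and Viterbo's
theorem}, in: Free loop spaces in geometry and topology, Eur. Math. Soc., 2015;
arXiv:1312.3354.

\bibitem[BH]{BH} S.~Bai and S.~Haney, \emph{On intrinsic homological mirror
symmetry for toric degenerations}, arXiv:2609.21720.

\bibitem[BSWX]{BSWX} S.~Bai, E.~Shelukhin, N.~Wilkins and G.~Xu, \emph{Quantum
Steenrod powers and Hamiltonian maps}, arXiv:2607.25960.

\bibitem[Bl]{Bl} K.~Blakey, \emph{Ample divisor complements, Floer spectra, and
relative Gromov--Witten theory}, arXiv:2601.08506.

\bibitem[CFHW]{CFHW} K.~Cieliebak, A.~Floer, H.~Hofer and K.~Wysocki,
\emph{Applications of symplectic homology II: stability of the action spectrum},
Math. Z. \textbf{223} (1996).

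\bibitem[GP]{GP} S.~Ganatra and D.~Pomerleano, \emph{Symplectic cohomology rings
of affine varieties in the topological limit}, Geom. Funct. Anal. \textbf{30}
(2020); arXiv:1811.03609.

\bibitem[GP1]{GP1} S.~Ganatra and D.~Pomerleano, \emph{A log PSS morphism with
applications to Lagrangian embeddings}, J. Topol. \textbf{14} (2021).

\bibitem[GS]{GS} E.~Gathercole and B.~Simeonov, \emph{On the symplectic
cohomology of orbifold divisor complements}, arXiv:2611.14449.

\bibitem[Gr]{Gr} Y.~Groman, \emph{The local Floer cohomology of indicator
functions}, arXiv:2307.11659.

\bibitem[McL]{McL} M.~McLean, \emph{The growth rate of symplectic homology and
affine varieties}, Geom. Funct. Anal. \textbf{22} (2012); arXiv:1011.2542.

\bibitem[PSS]{PSS} S.~Piunikhin, D.~Salamon and M.~Schwarz, \emph{Symplectic
Floer--Donaldson theory and quantum cohomology}, in: Contact and symplectic
geometry, Cambridge Univ. Press, 1996.

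\bibitem[Ri]{Ri} A.~Ritter, \emph{Topological quantum field theory structure on
symplectic cohomology}, J. Topol. \textbf{6} (2013); arXiv:1003.1781.

\bibitem[SZ]{SZ} D.~Salamon and E.~Zehnder, \emph{Morse theory for periodic
solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math.
\textbf{45} (1992).

\bibitem[Sc]{Sc} M.~Schwarz, \emph{On the action spectrum for closed
symplectically aspherical manifolds}, Pacific J. Math. \textbf{193} (2000).

\bibitem[Se1]{Se1} P.~Seidel, \emph{$\pi_1$ of symplectic automorphism groups and
invertibles in quantum homology rings}, Geom. Funct. Anal. \textbf{7} (1997).

\bibitem[Se2]{Se2} P.~Seidel, \emph{A biased view of symplectic cohomology}, in:
Current developments in mathematics 2006, Int. Press, 2008.

\bibitem[SYZ]{SYZ} \emph{Closed-string reconstruction of SYZ mirrors}, preprint,
arXiv:2612.51089.

\bibitem[TMZ]{TMZ} M.~F.~Tehrani, M.~McLean and A.~Zinger, \emph{Normal crossings
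singularities for symplectic topology}, Adv. Math. \textbf{339} (2018).

\bibitem[Ue]{Ue} P.~Uebele, \emph{Periodic Reeb flows and products in symplectic
homology}, J. Symplectic Geom. \textbf{17} (2019).

\end{thebibliography}

\end{document}
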